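\documentclass[pra,nofootinbib,tightenlines,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm,braket}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Complete excitation of individual trimers, atom-dimers and their superpositions\\ in two-dimensional three-body mixtures by repeated quenches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The states accessible by repeated interaction quenches are determined exactly for two identical bosons or fermions and a third atom in a two-dimensional harmonic trap. A single quench is known to yield a broad superposition of eigenstates, with a large trimer fraction only for narrow initial states. It is proven that a finite sequence of the same quenches prepares any chosen trimer, atom-dimer or interacting trap state of the initial symmetry, or any superposition of them, with fidelity arbitrarily close to unity. This holds within the zero-range model for every mass ratio, all scattering lengths and every initial width. Apart from symmetry, the only obstruction is a subspace in which no interacting pair has an $s$-wave component. The same control is obtained by switching between two arbitrarily close scattering lengths or trap frequencies. For any number of bosons, every level populated by a single quench can be populated completely. The optimal population attainable from a thermal state follows in closed form.
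\end{abstract}

\maketitle

\section{Introduction}

Tunable interactions make ultracold atoms a natural setting for assembling few-body bound states. In three dimensions, a quench to unitarity followed by a sweep to weak repulsion has converted about $8\%$ of a Bose gas into Efimov trimers~\cite{Klauss}, and the associated growth of correlations has been traced to three-body physics~\cite{Colussi}. Two-dimensional (2D) systems are attractive in this context because their trimers are less exposed to recombination~\cite{Levinsen}, while mass imbalance increases their number~\cite{Pricoupenko,Bellotti}.

Bougas, Mistakidis, Giannakeas and Schmelcher~\cite{Bougas} studied a single interaction quench in a trapped 2D mixture of two identical bosons (BBX) or fermions (FFX) and a third atom. Their calculations show that the width of the initial Gaussian selects a class of eigenstates. Narrow states favor trimers and atom-dimers, and wide ones favor trap states. The selection is partial. For instance, the populations they report for the second BBX trimer reach $73\%$ for light bosons and $16\%$ for heavy ones. They pose the population of individual target states by time-dependent protocols as an open problem.

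Several such protocols have been examined in other settings. In three dimensions they include adiabatic association~\cite{Stoll} and modulated pulses, which create superpositions of trimers and atom-dimers~\cite{Interf}. For three atoms in one dimension, interacting ground states have been targeted with shortcuts to adiabaticity~\cite{Kahan} and numerical optimal control~\cite{Li}. These studies concern particular targets and parameters. General controllability criteria are also available~\cite{Chambrion,Boscain,Keyl}, including ones for perturbations defined as quadratic forms~\cite{Balmaseda}. They require non-resonance or Lie-algebraic conditions that must be verified for each system. In the present problem the non-interacting spectrum is equidistant and highly degenerate, and the interacting one is known only numerically. Moreover, the 2D zero-range interaction is neither an operator nor a form perturbation of the oscillator.

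In this work the reachable states of the mixtures of Ref.~\cite{Bougas} are found without any knowledge of the interacting spectrum. We show that sequences of quenches approximate every unitary transformation on the subspace that feels the interaction. The attainable population of each trimer or atom-dimer of the initial symmetry is therefore arbitrarily close to $100\%$, whatever the initial width. The mechanism is that a highly excited pair decouples from the third atom. Virtual transitions through such states produce \emph{products} of the available generators, whereas control sequences ordinarily produce only commutators. The derivation establishes that the sequences exist, but it does not bound their length.

The model is introduced in Sec.~\ref{model}, and Sec.~\ref{protocol} presents the protocols and the main result. Section~\ref{processes} derives the excitation processes, which are applied to FFX and BBX mixtures in Sec.~\ref{mixtures} and to larger bosonic systems in Sec.~\ref{Nbody}. Section~\ref{exp} addresses contacts, temperature and duration, and Sec.~\ref{summary} concludes. Appendices~\ref{ApRes} and \ref{ApDec} contain two technical estimates. Appendix~\ref{ApProt} reduces all protocols to the first one, and Appendix~\ref{ApEq} treats equal masses.

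\section{Zero-range description of the three-body mixture}\label{model}

Two identical atoms of mass $m$ and an atom of mass $m_X$ move in an isotropic 2D trap of frequency $\omega$. We set $\hbar=\omega=1$ and separate the center of mass. The two interspecies pairs are labeled $k=1,2$, and the identical pair $k=3$. Let $\bm r_k$ be the separation of pair $k$ multiplied by $\sqrt{\mu_k}$, with $\mu_k$ its reduced mass, and let $\bm\rho_k$ be the complementary mass-scaled Jacobi vector. Then
\begin{align}
\bm r_{1,2}&=\pm\cos\theta\,\bm r_3+\sin\theta\,\bm\rho_3,\nonumber\\
\bm\rho_{1,2}&=\mp\sin\theta\,\bm r_3+\cos\theta\,\bm\rho_3,
\label{Jacobi}
\end{align}
where $0<\theta<\pi/2$ and $\cos2\theta=-\kappa$, with $\kappa=m/(m+m_X)$. The non-interacting Hamiltonian is $H_0=(-\nabla^2+R^2)/2$, where $R^2=r_k^2+\rho_k^2$ is the squared hyperradius.

The interacting pairs are $k=1,2$ for FFX and $k=1,2,3$ for BBX, and sums over $k$ run over these pairs only. The Hamiltonian $H_a$ with scattering lengths $0<a_k<\infty$ acts as $H_0$ away from the planes $r_k=0$, where
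\begin{equation}
\Psi\simeq-\frac{\xi_k(\bm\rho_k)}{\pi}\ln\frac{r_k}{b_k},\qquad b_k=\sqrt{\mu_k}\,a_k .
\label{BP}
\end{equation}
The two-body Tan contact of pair $k$ is proportional to $\|\xi_k\|^2$~\cite{WernerCastin}.

Denote by $\tau_k\varphi$ the restriction of a regular function $\varphi$ to $r_k=0$, and by $\tau\varphi$ the collection of these restrictions. Equation~\eqref{BP} is implemented by the standard resolvent formula~\cite{DFT,Posilicano,GH}
\begin{equation}
\frac{1}{H_a-z}=\frac{1}{H_0-z}+G(z)M(z)^{-1}G(\bar z)^\dagger ,
\label{Krein}
\end{equation}
with $G(\bar z)^\dagger=\tau(H_0-z)^{-1}$. The operator $M(z)$ is given in Appendix~\ref{ApRes}. There we show that $H_a$ has a discrete spectrum and that, for every eigenstate $\varphi$ of $H_0$,
\begin{equation}
M(z)^{-1}\tau\varphi=\frac{2\pi}{\ln|z|}\,[\tau\varphi+o(1)]
\label{Masym}
\end{equation}
as $|z|\to\infty$ with $\mathrm{Re}\,z\le0$.

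Exchange symmetry and angular momentum $L$ are conserved. As in Ref.~\cite{Bougas}, we work in the sector $L=0$ for BBX and $L=1$ for FFX. The sector $L=-1$ evolves as the mirror image of the latter. The eigenspaces of $H_0$, called shells below, have finite dimension and energies $E_n=2n+L+2$.

The $s$-wave oscillator states of a pair are $u_p(r)=\pi^{-1/2}L_p(r^2)e^{-r^2/2}$, with $L_p$ a Laguerre polynomial. For integer $j$ we define the bounded operators
\begin{equation}
s_k^{(j)}=\sum_{p\ge\max(0,-j)}\ket{u_{p+j}}\bra{u_p},\qquad S_j=\sum_k s_k^{(j)},
\label{shift}
\end{equation}
where $s_k^{(j)}$ acts on $\bm r_k$ at fixed $\bm\rho_k$. The operator $P_k=s_k^{(0)}$ projects pair $k$ onto the $s$ wave. The sum $S_j=S_{-j}^\dagger$ respects the symmetry sector and maps shell $n$ to shell $n+j$. In 2D the value $u_p(0)=\pi^{-1/2}$ is independent of $p$. Expanding in the $u_p$ and matching the energies of the $\bm\rho_k$ motion therefore gives
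\begin{equation}
\pi\braket{\tau\chi|\tau\varphi}=\braket{\chi|S_j|\varphi}
\label{trace}
\end{equation}
for $\varphi$ in shell $n$ and $\chi$ in shell $n+j$.

One geometric fact will be needed: \emph{a state that is an $s$ wave in two different pairs depends on $R$ only.} To see this, regard the configuration space as $\mathbb C^2$. Rotations of $\bm r_k$ at fixed $\bm\rho_k$ are generated by a rank-one projector on $\mathbb C^2$. By Eq.~\eqref{Jacobi}, two such projectors do not commute. Their rotations thus generate $U(2)$, which acts transitively on each hypersphere.

\section{Initialization and quench protocols}\label{protocol}

The initial state is the Gaussian of Ref.~\cite{Bougas},
\begin{equation}
\Psi_w\propto(r_{3x}+ir_{3y})^L\,e^{-R^2/2w^2},
\end{equation}
with arbitrary width $w$. For $w=1$ it is the state $\ket g$ that spans the lowest shell.

\subsection{Sequences of quenches}

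A sequence alternates finitely many times between two fixed Hamiltonians, and only the waiting times are adjusted. We consider three choices.
\begin{enumerate}
\item[(I)] The interactions are switched on and off, so that the Hamiltonian is $H_a$ or $H_0$. This repeats the quench of Ref.~\cite{Bougas}.
\item[(II)] The scattering lengths are switched between $a_k$ and finite values $a_k'$, with $a'_k>a_k$ for each interacting pair.
\item[(III)] The scattering lengths stay fixed, and the frequency of the 2D trap is switched between $1$ and some $\omega'\ne1$.
\end{enumerate}
In (II) and (III) the two settings may be arbitrarily close.

\subsection{Classification of states and main result}

We call a state \emph{dark} if $P_k\Psi=0$ for every interacting pair, that is, if $S_0\Psi=0$. The orthogonal complement of the dark states within the symmetry sector is the \emph{bright} subspace $\cB$. It is spanned by the (anti)symmetrized states
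\begin{equation}
\ket{p,q;k}=u_p(r_k)\,v_q(\bm\rho_k),
\end{equation}
where $v_q$ is the 2D oscillator state with angular momentum $L$ and $q$ radial nodes.

Since $P_k$ commutes with $H_0$, the dark subspace is spanned by oscillator eigenstates with $\tau\varphi=0$. By Eq.~\eqref{Krein} these are eigenstates of $H_a$ with unshifted energy $E_n$ and zero contact, as is familiar from three dimensions~\cite{WC06}. They exist because the dimension of shell $n$ grows quadratically, whereas that of its bright part $\cB_n$ is at most $2(n+1)$. The projectors $P_k$ depend on neither the trap frequency nor the scattering lengths. Hence no sequence transfers population out of $\cB$.

All remaining eigenstates of $H_a$ are bright. They comprise the trimers, the atom-dimers and the interacting trap states. The state $\Psi_w$ is bright as well. For FFX this follows from $\bm r_3=(\bm\rho_2-\bm\rho_1)/(2\sin\theta)$.

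\medskip
\noindent\textbf{Theorem.} \emph{Consider a BBX or FFX mixture with arbitrary masses and scattering lengths, and fix one of the protocols (I)--(III). Let $V$ be any unitary operator on $\cB$, let $\Psi_1,\dots,\Psi_J\in\cB$, and let $\delta>0$. Then there is a finite sequence whose propagator $U$ satisfies, up to a global phase,}
\begin{equation}
\|U\Psi_i-V\Psi_i\|<\delta,\qquad i=1,\dots,J .
\label{main}
\end{equation}
\emph{For BBX with both $m=m_X$ and $a_{BB}=a_{BX}$, where $H_a$ commutes with all permutations, $\cB$ is to be replaced by its fully symmetric part.}
\medskip

In particular, for every width and every normalized target $\Psi^{\rm f}$,
\begin{equation}
\sup_U\left|\braket{\Psi^{\rm f}|U|\Psi_w}\right|^2=\|P_{\cB}\Psi^{\rm f}\|^2 ,
\label{sup}
\end{equation}
where $P_\cB$ projects onto $\cB$. The right-hand side equals one for each bright eigenstate and for any superposition of them. Sections~\ref{processes} and \ref{mixtures} prove the theorem for protocol (I). Appendix~\ref{ApProt} shows that (II) and (III) can each simulate (I).

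\section{Excitation processes generated by repeated quenches}\label{processes}

\subsection{Available generators}\label{generators}

Let $\cG$ be the set of unitaries that sequences approximate, up to a phase, on any finite set of states. In other words, $\cG$ is the closure of the propagators in the strong topology. Both Hamiltonians have discrete spectra, so their evolution returns arbitrarily close to the identity on any finite set of states. Backward evolution therefore belongs to $\cG$, and $\cG$ is a group. This use of recurrence is standard~\cite{Chambrion,Bliss,Keyl}.

Let $\cL$ consist of the operators $A+iB$, where $A$ and $B$ are bounded and self-adjoint with $e^{itA},e^{itB}\in\cG$ for all real $t$. By the Trotter formulas for sums and commutators, $\cL$ is a complex Lie algebra. It is closed under adjoints and under conjugation by $\cG$. The self-adjoint elements of $\cL$ with norm at most $C$ form a strongly closed convex set, which is therefore weakly closed. Thus $\cL$ contains every uniformly bounded weak limit of its elements.

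We use two further tools. The first is Chernoff's theorem~\cite{Chernoff}. Let $F(\eta)$, $\eta\ge0$, be a strongly continuous family of contractions with $F(0)=1$. If $[F(\eta)-1]\varphi/\eta\to iA\varphi$ on a core of a self-adjoint operator $A$, then $F(t/n)^n\to e^{itA}$ strongly for $t\ge0$.

The second tool allows random waiting times, in the spirit of randomized product formulas~\cite{Campbell}. \emph{If averages of elements of $\cG$ converge strongly to a unitary $V$, then $V\in\cG$.} Indeed, for a random $U\in\cG$ with mean $F$ and normalized $\Psi_i$,
\begin{equation}
\mathbb E\sum_i\|(U-V)\Psi_i\|^2=2\sum_i\left[1-\mathrm{Re}\braket{V\Psi_i|F\Psi_i}\right].
\label{average}
\end{equation}
The right-hand side tends to zero, and some realization does at least as well as the mean. Products of averages are again averages.

\subsection{Short interaction pulses}\label{pulses}

An exponentially distributed waiting time of mean $\epsilon$ gives the average propagator $(1+i\epsilon H)^{-1}$. Hence
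\begin{equation}
F_\epsilon=(1-i\epsilon H_0)^{-1}(1+i\epsilon H_a)^{-1}
\end{equation}
is an average of elements of $\cG$. Take $\varphi$ in shell $n$ and $\chi$ in shell $n+j$. Equation~\eqref{Krein} at $z=i/\epsilon$ yields
\begin{align}
\braket{\chi|F_\epsilon|\varphi}&=\frac{\braket{\chi|\varphi}}{1+\epsilon^2E_n^2}
+\frac{i\epsilon\braket{\tau\chi|M(i/\epsilon)^{-1}\tau\varphi}}{(1+\epsilon^2E_{n+j}^2)(1+i\epsilon E_n)}\nonumber\\
&=\braket{\chi|\varphi}+i\eta\braket{\chi|S_j|\varphi}+o(\eta).
\label{pulse}
\end{align}
Here $\eta=2\epsilon/\ln(1/\epsilon)$, and Eqs.~\eqref{Masym} and \eqref{trace} were used.

We now also randomize the position of the pulse within the breathing period. For an integer $j\ge1$ and a phase $\beta$, let
\begin{equation}
\bar F=\int_0^\pi\frac{dt}{\pi}\,[1+\cos(2jt+\beta)]\,e^{itH_0}F_\epsilon e^{-itH_0}.
\end{equation}
This average connects shell $n$ only to the shells $n$ and $n\pm j$. These have finite dimension, so Eq.~\eqref{pulse} implies convergence in norm,
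\begin{equation}
\frac{\bar F-1}{\eta}\,\varphi\to i\left[S_0+\tfrac12e^{-i\beta}S_j+\tfrac12e^{i\beta}S_{-j}\right]\varphi .
\end{equation}
The bracket is bounded, so finite sums of shell states form a core. By Chernoff's theorem and Eq.~\eqref{average}, the bracket belongs to $\cL$. Varying $\beta$ and $j$, we obtain
\begin{equation}
S_j\in\cL\quad\text{for all integers } j.
\label{SinL}
\end{equation}

\subsection{Virtual transitions through highly excited pairs}\label{virtual}

A highly excited pair is spread over a large area, and its constituents are unlikely to be in an $s$ wave relative to the third atom. Appendix~\ref{ApDec} proves that, for $l\neq k$ and every state $\varphi$,
\begin{equation}
\|P_l\,s_k^{(\Lambda)}\varphi\|\to0\qquad(\Lambda\to\infty).
\label{decouple}
\end{equation}
For $\Lambda\ge0$ we have $s_k^{(j)}s_k^{(\Lambda)}=s_k^{(j+\Lambda)}$, and in addition $s_l^{(j)}=s_l^{(j)}P_l$. Consequently
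\begin{equation}
\|S_jS_\Lambda\varphi-S_{j+\Lambda}\varphi\|\le\sum_{l\ne k}\|P_ls_k^{(\Lambda)}\varphi\|\to0,
\label{fusion}
\end{equation}
uniformly in $j$.

Suppose that a product $X=S_{j_1}\cdots S_{j_r}$ belongs to $\cL$, and put $d=j_1+\dots+j_r$. Let $\varphi$ lie in a fixed shell. For large $\Lambda$ one has $S_{j-\Lambda}\varphi=0$, so that
\begin{equation}
[S_{j-\Lambda},[S_\Lambda,X]]\varphi=S_{j-\Lambda}S_\Lambda X\varphi-S_{j-\Lambda}XS_\Lambda\varphi .
\label{double}
\end{equation}
By Eq.~\eqref{fusion}, the first term tends to $S_jX\varphi$. Applying Eq.~\eqref{fusion} $r$ times gives $XS_\Lambda\varphi=S_{\Lambda+d}\varphi+o(1)$, so the second term tends to $S_{j+d}\varphi$. The double commutators are uniformly bounded, and therefore
\begin{equation}
S_jX=S_{j+d}+\lim_{\Lambda\to\infty}[S_{j-\Lambda},[S_\Lambda,X]]\in\cL .
\label{product}
\end{equation}

This is the central identity. By induction, $\cL$ contains all products of the $S_j$. Let $\cM$ be the weakly closed algebra that they generate. By Kaplansky's density theorem, each element of $\cM$ is a bounded weak limit of linear combinations of products, and hence
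\begin{equation}
\cM\subset\cL .
\label{MinL}
\end{equation}
By the spectral theorem, $\cM$ contains the projector onto the closed range of each of its elements. It also contains the eigenprojectors of $S_0$ for nonzero eigenvalues.

\subsection{From one projector to complete control}\label{rankone}

Section~\ref{mixtures} will show that $\ket g\bra g\in\cM$. Here we derive what follows from $\ket g\bra g\in\cL$. For related uses of rank-one generators, see Refs.~\cite{Keyl,RankOne}. Define the closed subspace
\begin{equation}
\cW=\{\Psi:\ \ket\Psi\bra g\in\cL\},
\end{equation}
which contains $\ket g$. It has two properties.

\emph{(a) Every unitary on $\cW$, extended by the identity, belongs to $\cG$.} For $\Psi,\chi\in\cW$ orthogonal to $\ket g$,
\begin{equation}
\ket\Psi\bra\chi=\big[\ket\Psi\bra g,\ket g\bra\chi\big]+\braket{\chi|\Psi}\ket g\bra g .
\end{equation}
Thus $\cL$ contains all finite-rank operators on $\cW$ and, by weak limits, all bounded ones. Every unitary has the form $e^{iA}$ with bounded self-adjoint $A$, which proves (a).

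\emph{(b) $\cW$ is invariant under every continuous one-parameter subgroup $U(t)$ of $\cG$.} For a rank-one projector $p\in\cL$ and any $X\in\cL$,
\begin{equation}
pX=\tfrac12[p,X]+\tfrac12[p,[p,X]]+\mathrm{Tr}(pX)\,p\in\cL .
\end{equation}
Take a normalized $\chi\in\cW$ and set $\chi_t=U(t)\chi$. The projector $p=\ket{\chi_t}\bra{\chi_t}$ belongs to $\cL$ by conjugation. With $X=\ket\chi\bra g$ we find $\braket{\chi_t|\chi}\ket{\chi_t}\bra g\in\cL$. Hence $\chi_t\in\cW$ on an interval around $t=0$ where the overlap is nonzero. The length of this interval is the same at every point of the orbit, which proves (b).

In particular, $\cW$ is invariant under the evolutions generated by $H_0$ and $H_a$, and under all $S_j$. The theorem now reduces to the two statements $\ket g\bra g\in\cM$ and $\cB\subset\cW$.

\section{Reachable states of the mixtures}\label{mixtures}

\subsection{FFX systems}

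The bright part $\cB_n$ of shell $n$ is spanned by
\begin{equation}
\ket{e^n_q}=\ket{n-q,q;1}-\ket{n-q,q;2},\quad q=0,\dots,n .
\end{equation}
These vectors are linearly independent. A relation among them would give a nonzero state that is an $s$ wave in both pairs. Such a state depends on $R$ only, which is incompatible with $L=1$.

On the antisymmetric states of shell $n$, and for $j\ge0$, Eq.~\eqref{shift} becomes
\begin{equation}
S_j=\frac12\sum_{q=0}^n\ket{e_q^{n+j}}\bra{e_q^n}.
\label{SF}
\end{equation}
By linear independence, $S_1\cB_{n-1}$ is the span of all $e^n_q$ with $q<n$.

The one missing direction is supplied by $S_0$. For $n\ge1$, the coefficient of $e_n^n$ in $S_0e_0^n$ equals $-\braket{0,n;2|n,0;1}$. To evaluate it, let $A^\dagger_\pm$, $B_\pm^\dagger$ and $C^\dagger_\pm$ create circular oscillator quanta in $\bm r_1$, $\bm\rho_1$ and $\bm\rho_2$, respectively. Equation~\eqref{Jacobi} gives $C_\pm^\dagger=\sqrt{1-\kappa^2}A_\pm^\dagger-\kappa B_\pm^\dagger$. Up to signs,
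\begin{align}
\ket{n,0;1}&=\frac{(A_+^\dagger A_-^\dagger)^nB_+^\dagger}{n!}\ket{\rm vac},\nonumber\\
\ket{0,n;2}&=\frac{(C_+^\dagger)^{n+1}(C_-^\dagger)^n}{\sqrt{(n+1)!\,n!}}\ket{\rm vac}.
\end{align}
The binomial theorem then yields
\begin{equation}
|\braket{0,n;2|n,0;1}|=\sqrt{n+1}\;\kappa\,(1-\kappa^2)^n ,
\end{equation}
which is nonzero at every mass ratio. Therefore
\begin{equation}
\cB_n=S_1\cB_{n-1}+S_0S_1\cB_{n-1},\qquad n\ge1 .
\label{ladder}
\end{equation}

It follows that the closed range of $S_1S_{-1}+S_0S_1S_{-1}S_0$ is $\bigoplus_{n\ge1}\cB_n$, while that of $S_0$ is $\cB$. The difference of the two range projectors is $\ket g\bra g$, which thus lies in $\cM$. Starting from $\cB_0=\mathbb C\ket g$, Eq.~\eqref{ladder} and property (b) give $\cB\subset\cW$. This proves the theorem for FFX mixtures.

\subsection{BBX systems}\label{BBX}

The eigenspace of $S_0=P_1+P_2+P_3$ with eigenvalue $3$ consists of the states that are $s$ waves in all pairs, that is, of the functions of $R$. Its projector $P_R$ belongs to $\cM$. An orthonormal basis is $f_n\propto L_n^{(1)}(R^2)e^{-R^2/2}$, with $f_0=g$. From Eq.~\eqref{trace} and $L_n^{(1)}=\sum_{i\le n}L_i$ one finds
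\begin{equation}
\braket{f_{n+1}|S_1|f_n}=3\sqrt{\frac{n+1}{n+2}}\neq0 .
\label{radial}
\end{equation}
The range projector of $P_RS_1P_R$ is therefore $P_R-\ket g\bra g$. Hence $\ket g\bra g\in\cM$, and by property (b) all $f_n$ lie in $\cW$.

To reach the other bright states, consider triples $\xi=(\xi_1,\xi_2,\xi_3)$ of square-integrable radial functions with $\xi_1=\xi_2$. Set
\begin{equation}
T_n\xi=\sum_k\sum_{q=0}^n\ket{n-q,q;k}\braket{v_q|\xi_k}.
\label{T}
\end{equation}
Let $\cQ$ be the closed space of triples with $T_n\xi\in\cW$ for all $n$. The vectors $T_n\xi$ span $\cB$, so it suffices to show that $\cQ$ contains every triple.

For $\varphi$ in shell $n'$ one has $S_{n-n'}\varphi=\sqrt\pi\,T_n\tau\varphi$. Since $\cW$ is invariant under the shell projectors and the $S_j$, it follows that $\tau\varphi\in\cQ$ whenever $\varphi\in\cW$ is a finite sum of shell states.

We apply this twice. First take $\varphi=f_n$. The restrictions of the $f_n$ span a dense set of radial functions, so $\cQ$ contains $(1,1,1)f$ for every $f$. Thus $\cW$ contains all states $\sum_k\ket{p,q;k}$. Among their finite linear combinations is
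\begin{equation}
\varphi=f(R)\sum_k(\rho_k^2-r_k^2),
\end{equation}
where $f$ is any polynomial in $R^2$ times $e^{-R^2/2}$. By Eq.~\eqref{Jacobi}, its restrictions are
\begin{equation}
\tau\varphi=(2\kappa-1)\,(\kappa,\kappa,-1)\,\rho^2f(\rho).
\label{imbalance}
\end{equation}
The functions $\rho^2f(\rho)$ are dense, by completeness of the Laguerre polynomials $L^{(2)}_n$.

For $m\ne m_X$ the prefactor in Eq.~\eqref{imbalance} is nonzero. The vectors $(1,1,1)$ and $(\kappa,\kappa,-1)$ are independent, so $\cQ$ contains every triple and $\cB\subset\cW$. For $m=m_X$, the first step already shows that $\cW$ contains the fully symmetric part of $\cB$. This is the assertion for $a_{BB}=a_{BX}$. The remaining case is settled in Appendix~\ref{ApEq}.

\section{Extension to larger bosonic systems}\label{Nbody}

Consider $N\ge3$ bosonic or distinguishable atoms with arbitrary masses, a common trap frequency and $L=0$. Assume that the $\nu$ interacting pairs connect all atoms. Then the following holds for each protocol.

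\emph{Equation~\eqref{main} is valid on a subspace $\cW$ that contains all functions of $R$ and is invariant under the evolutions generated by $H_0$ and $H_a$. In particular, any level of $H_a$ that is populated at all by a single quench, from a Gaussian of some width, can be populated with probability arbitrarily close to one from a Gaussian of any width.}

The second sentence follows from the first because $\cW$ contains the projection of $\Psi_w$ onto each eigenspace of $H_a$. Sections~\ref{generators}, \ref{pulses} and \ref{rankone} and Appendices~\ref{ApRes}--\ref{ApProt} hold for any $N$. The pair rotations now generate $U(N-1)$, by the argument of Sec.~\ref{rankone} applied to $\mathbb C^{N-1}$. Thus $(S_0/\nu)^n\to P_R$ strongly. The analog of Eq.~\eqref{radial} is proportional to $\int_0^\infty x^{N-3}e^{-x}L_n^{(N-2)}L_{n+1}^{(N-2)}dx$. This integral is positive because $L_n^{(N-2)}=\sum_{i\le n}L_i^{(N-3)}$. As in Sec.~\ref{BBX}, $\ket g\bra g\in\cM$, and $\cW$ contains all functions of $R$ once $\ket g\bra g\in\cL$. It remains to replace Eq.~\eqref{MinL} by $\cM P_R\subset\cL$.

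Call two pairs adjacent if they share exactly one atom. Equation~\eqref{decouple} holds for adjacent pairs, whereas the operators of disjoint pairs commute. Since $s_l^{(j-\Lambda)}$ annihilates any fixed shell for large $\Lambda$, we still have $S_{j-\Lambda}S_\Lambda\to S_j$ strongly.

For a product $Z$ of projectors $P_l$, let $\partial Z$ be the set of pairs adjacent to at least one of its factors. If $k\notin\partial Z$, then $Z$ commutes with $s_k^{(\Lambda)}$. If $k\in\partial Z$, we commute $s_k^{(\Lambda)}$ to the left until it meets the first adjacent factor, and Eq.~\eqref{decouple} gives $Zs_k^{(\Lambda)}\to0$. Equation~\eqref{double} therefore yields
\begin{equation}
\lim_{\Lambda\to\infty}[S_{-\Lambda},[S_\Lambda,Z]]=\sum_{k\in\partial Z}P_kZ .
\end{equation}
Call $P_{k_n}\cdots P_{k_1}$ admissible if each $k_i$ with $i>1$ is adjacent to an earlier pair. Iterating from $S_0$, we find that the sum $X_n$ of all admissible products of length $n$ belongs to $\cL$.

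Call $Z$ saturated if $\partial Z$ contains every interacting pair. Any continuation of a saturated admissible product is admissible. Hence, for $n\ge t$,
\begin{equation}
\nu^{-n}X_n=(S_0/\nu)^{n-t}\,\nu^{-t}\sum_ZZ+Y_{n,t},
\end{equation}
where the sum runs over the saturated admissible products of length $t$. The norm of $Y_{n,t}$ is at most the probability that $t$ randomly drawn pairs are not saturated, which vanishes as $t\to\infty$. Since $P_RZ=P_R$, the first term tends to $c_tP_R$ as $n\to\infty$. The constants $c_t\le1$ are nondecreasing, and by connectedness they are positive for large $t$. Thus $P_R\in\cL$.

Finally, $P_R=P_RP_l$ for all $l$, so $P_RS_\Lambda\to0$ by Eq.~\eqref{decouple}. If $X\in\cL$ satisfies $X=XP_R$, the last term of Eq.~\eqref{double} therefore vanishes in the limit, and $S_jX\in\cL$. Induction and Kaplansky's theorem give $\cM P_R\subset\cL$, which completes the proof.

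\section{Contacts, temperature and duration}\label{exp}

Three consequences for the three-body mixtures are relevant to experiments.

\emph{Contacts.} After the sequence, let the mixture evolve with $H_a$. The time-averaged two-body contact is a sum of nonnegative contributions, one from each level. As the fidelity with an eigenstate tends to one, the contribution of its level tends to the full contact of that eigenstate. The suppression of two-body correlations found for wide initial states in Ref.~\cite{Bougas} is thus specific to the single quench.

\emph{Temperature.} Let the three atoms start in the non-interacting canonical state, and put $y=e^{-\hbar\omega/k_BT}$. No unitary can give a target a population above the largest Boltzmann weight. The theorem shows that this bound is approached, by mapping $\ket g$ to the target. Summing over the even or odd states of the identical pair gives the relative partition functions
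\begin{equation}
Z_{BBX}=\frac{y^2(1+y^2)}{\Delta},\qquad Z_{FFX}=\frac{2y^3}{\Delta},
\end{equation}
with $\Delta=(1-y)^2(1-y^2)^2$. The optimal population of any bright target is therefore
\begin{equation}
\mathcal P_{BBX}=\frac{\Delta}{1+y^2},\qquad \mathcal P_{FFX}=\Delta ,
\end{equation}
where for FFX the two mirror images $L=\pm1$ are counted together. These values are independent of the target, the masses and the scattering lengths.

\emph{Duration.} If both the trap and the scattering lengths can be varied widely, a sequence can be compressed by the usual scaling transformation~\cite{Deffner}. Let $C_\lambda$ contract lengths by a factor $\lambda$. Let $\mathcal F=e^{-i\pi H_0/2}$, which preserves $\cB$ and satisfies $\mathcal FC_\lambda=C_\lambda^{-1}\mathcal F$. A sequence $U$ of type (I) and duration $t_U$, run at trap frequency $\lambda^2$ with scattering lengths $a_k/\lambda$, produces $C_\lambda UC_\lambda^{-1}$ in the time $t_U/\lambda^2$. A non-interacting quarter period at frequency $\lambda$ produces $C_\lambda\mathcal F$. Placing one such step before the sequence and one after it gives exactly $\mathcal FU\mathcal F$, in the total time $\pi/\lambda+t_U/\lambda^2$. Choosing $U$ close to $\mathcal F^{-1}V\mathcal F^{-1}$ realizes any $V$ in an arbitrarily short time.

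All these statements refer to the lossless zero-range model in strictly two dimensions. The proof uses short pulses and highly excited shells. In an experiment, the transverse confinement, the interaction range and the trimer lifetime will limit the fidelity, and we have not estimated these effects.

\section{Summary and Outlook}\label{summary}

We have determined which states of trapped 2D BBX and FFX mixtures are accessible from a Gaussian by repeated quenches. Two fixed settings of either the interactions or the trap suffice to approximate every unitary on the bright subspace. The partial selection of classes of eigenstates in Ref.~\cite{Bougas} is thereby extended to the complete selection of individual states and prescribed superpositions. Equation~\eqref{sup} gives the optimal fidelity for every target. The result for protocol (III) relies on the quantum anomaly~\cite{Olshanii}, since for a scale-invariant interaction trap quenches generate only the three-parameter group of the breathing mode~\cite{Pitaevskii}.

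The efficiency of the preparation remains open. Our sequences involve nested limits and are not intended as practical recipes. The theorem does guarantee that the best fidelity over all waiting times tends to one as the number of quenches grows, so a numerical search for short sequences is a natural next step. It would also be interesting to describe $\cW$ explicitly for $N\ge4$ and to treat larger fermionic systems.

\appendix

\section{Resolvent of the zero-range Hamiltonian}\label{ApRes}

The Green's function of the pair oscillator behaves for $r\to0$ as~\cite{Busch}
\begin{equation}
\sum_p\frac{u_p(r)u_p(0)}{2p+1-E}\simeq-\frac{1}{2\pi}\left[2\ln r+\psi\Big(\frac{1-E}{2}\Big)+2\gamma\right],
\end{equation}
where $\psi$ is the digamma function and $\gamma$ is Euler's constant. Insert $\Psi=(H_0-z)^{-1}f+\sum_kG_k(z)\xi_k$ into Eq.~\eqref{BP}. This gives $M(z)\xi=\tau(H_0-z)^{-1}f$, and hence Eq.~\eqref{Krein}, with
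\begin{align}
M_{kk}(z)&=\frac1{2\pi}\left[\psi\Big(\frac{1+h_k-z}{2}\Big)+2\gamma+2\ln b_k\right],\nonumber\\
M_{kl}(z)&=-\tau_kG_l(z),\qquad k\ne l .
\label{M}
\end{align}
Here $h_k\ge0$ is the oscillator Hamiltonian of $\bm\rho_k$. One has $M(z)^\dagger=M(\bar z)$ and $M(z)-M(z')=(z'-z)G(\bar z')^\dagger G(z)$, and $\tau$ has a dense kernel. Together with the invertibility shown next, these are the conditions under which Eq.~\eqref{Krein} defines a self-adjoint operator~\cite{Posilicano}.

Let $\mathrm{Re}\,z\le0$. The oscillator heat kernel is bounded by the free one, so the kernel of $(H_0-z)^{-1}$ is bounded in modulus by $1/(2\pi^2|x-x'|^2)$. For $x$ and $x'$ on two different contact planes, $|x-x'|^2\ge(1-c)(\rho^2+\rho'^2)$, where $0\le c<1$ is the cosine of the angle between the planes. By Hilbert's inequality, the kernel $1/(\rho^2+\rho'^2)$ has norm $\pi^2$ on $L^2(\mathbb R^2)$. Hence $\|M_{kl}(z)\|\le1/[2(1-c)]$. The same bound holds for $N>3$ by Young's inequality, since integrating the free kernel over the directions common to both contact subspaces gives the four-dimensional kernel.

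For $\mathrm{Re}\,\zeta\ge1/2$ one has $\psi(\zeta)=\ln\zeta+O(1)$. Thus $M(z)$ is a normal operator with real part at least $(\ln|z|)/2\pi-O(1)$, plus a uniformly bounded operator. It is invertible for large $|z|$, with $\|M(z)^{-1}\|=O(1/\ln|z|)$.

If $\varphi$ is an eigenstate of $H_0$, then $\tau_k\varphi$ is a finite sum of eigenstates of $h_k$. Therefore $M(z)\tau\varphi=(\ln|z|/2\pi)\,\tau\varphi+O(1)$. Applying $M(z)^{-1}$ proves Eq.~\eqref{Masym}.

Finally, $G_k^\dagger G_k=\pi^{-1}\sum_p|2p+1+h_k-z|^{-2}$. This operator is compact, so $H_a$ has a discrete spectrum. Its norm is $O(1/|z|)$, so that
\begin{equation}
\left\|\frac1{H_a-z}-\frac1{H_0-z}\right\|=O\Big(\frac{1}{|z|\ln|z|}\Big).
\label{resdiff}
\end{equation}

\section{Decoupling of a highly excited pair}\label{ApDec}

Write a configuration of $N$ atoms as $x=r\,n_k+\rho\in\mathbb C^{N-1}$. Here $n_k$ is the real unit vector of pair $k$, the complex number $r$ represents $\bm r_k$, and $\rho\perp n_k$. For adjacent pairs, $c=n_k\cdot n_l$ satisfies $0<|c|<1$. For $N=3$ any two different pairs are adjacent.

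By boundedness and density, it suffices to prove Eq.~\eqref{decouple} for $\varphi=u_{p_0}(r)\chi(\rho)$, with $\chi$ normalized and supported in $|\rho|\le B$. Then $s_k^{(\Lambda)}\varphi=u_p\chi$ with $p=p_0+\Lambda$, and
\begin{equation}
\|P_lu_p\chi\|^2=\int_0^{2\pi}\frac{d\alpha}{2\pi}\braket{u_p\chi|\mathcal R_\alpha|u_p\chi},
\label{rot}
\end{equation}
where $\mathcal R_\alpha$ is the pair rotation $x\mapsto x+(e^{i\alpha}-1)(n_l\cdot x)n_l$. It maps $\rho$ to
\begin{equation}
\rho'=\rho+(e^{i\alpha}-1)(c\,r+n_l\cdot\rho)(n_l-c\,n_k).
\end{equation}
The overlap in Eq.~\eqref{rot} receives contributions only from points with $|\rho|,|\rho'|\le B$. For $0<\alpha<2\pi$ this forces $|r|\le C_\alpha$, with $C_\alpha$ independent of $p$. By the Cauchy--Schwarz inequality, the modulus of the overlap is at most $(\int_{|r|\le C_\alpha}|u_p|^2d^2r)^{1/2}$.

The Laguerre functions obey $|u_p|\le\pi^{-1/2}$, and $u_p(r)=O(p^{-1/4})$ at fixed $r\ne0$~\cite{Szego}. Dominated convergence, first in $r$ and then in $\alpha$, proves Eq.~\eqref{decouple}.

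\section{Reduction of protocols (II) and (III)}\label{ApProt}

Let $\cG'$ be the group defined as in Sec.~\ref{generators} for either protocol. It contains $e^{-itH_a}$. It suffices to show that it contains $e^{-itH_0}$, since then $\cG\subset\cG'$. We use the fact that strong convergence of the resolvents of self-adjoint operators implies strong convergence of their propagators.

\emph{Protocol (II).} Choose $z<0$ with $M(z)\ge1$. Equation~\eqref{Krein} corresponds to the quadratic form~\cite{DFT,GH}
\begin{equation}
\braket{\Psi|H_a-z|\Psi}=\braket{\varphi|H_0-z|\varphi}+\braket{\xi|M(z)|\xi}
\end{equation}
for $\Psi=\varphi+G(z)\xi$. By Eq.~\eqref{M}, this form is affine and increasing in each $\ln a_k$, and its domain is independent of the $a_k$. For $s>0$, put $A=(1+s)(H_{a'}-z)$ and $B=-s(H_a-z)$. Then $0\le-B\le\frac{s}{1+s}A$ as forms. The form sum $A+B$ equals $H_{a''}-z$, with $a_k''=a_k'(a_k'/a_k)^s$.

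We apply Lapidus' product formula~\cite{Lapidus}. Let $A\ge0$ and $B$ be self-adjoint with a dense common form domain, and let the negative part of $B$ have relative form bound less than one with respect to $A$. Then
\begin{equation}
\left[(1+itA/n)^{-1}(1+itB/n)^{-1}\right]^n\to e^{-it(A+B)}
\end{equation}
strongly, with $A+B$ the form sum. In our case the left-hand side is an average of elements of $\cG'$, so $e^{-itH_{a''}}\in\cG'$ by Eq.~\eqref{average}. As $s\to\infty$, all $a''_k$ diverge and $M(z)^{-1}\to0$ in Eq.~\eqref{Krein}. Thus $e^{-itH_0}\in\cG'$.

\emph{Protocol (III).} We first generate kicks and dilations, as is done for regular potentials in Ref.~\cite{BP}. Consider the smooth functions with compact support away from the contact planes. They lie in the domains of $H_a$ and of the Hamiltonian $H_a'$ with frequency $\omega'$. They are dense and invariant under multiplication by $e^{iuR^2}$ and under dilations. Hence they form a core for $R^2$ and for $D=(x\cdot p+p\cdot x)/2$.

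On this core, the derivative of $e^{itH_a}e^{-itH_a'}$ at $t=0$ is $i(1-\omega'^2)R^2/2$. Chernoff's theorem gives $e^{iuR^2}\in\cG'$ for all real $u$. With $K=e^{iR^2/2}$, the derivative of $(Ke^{-itH_a}K^\dagger)(K^\dagger e^{itH_a}K)$ is $2iD$. Hence $\cG'$ contains all dilations $C_\lambda$.

The group $\cG'$ therefore contains the evolution generated by $\lambda^{-2}C_\lambda^{-1}H_aC_\lambda$. By Eq.~\eqref{resdiff} at $z=i\lambda^2$, the resolvent of this operator at $i$ differs by $O(1/\ln\lambda)$ from that of
\begin{equation}
\lambda^{-2}C_\lambda^{-1}H_0C_\lambda=\tfrac12(-\nabla^2+\lambda^{-4}R^2).
\end{equation}
Letting $\lambda\to\infty$ gives $e^{it\nabla^2/2}\in\cG'$. The Trotter formula with the kicks $e^{-itR^2/2}$ then gives $e^{-itH_0}\in\cG'$.

\section{Equal masses and unequal scattering lengths}\label{ApEq}

Consider BBX with $m=m_X$ and $b_1\ne b_3$, and fix $z<0$ with $M(z)\ge1$. Equation~\eqref{T} gives $G(z)\xi=\pi^{-1/2}\sum_nT_n\xi/(E_n-z)$. Hence $G(z)\xi\in\cW$ implies $\xi\in\cQ$.

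Let $e=(1,1,1)/\sqrt3$ and $e'=(1,1,-2)/\sqrt6$. From Sec.~\ref{BBX}, $ef\in\cQ$ for all radial $f$. Both resolvents in Eq.~\eqref{Krein} preserve $\cW$. Applying their difference to the states $f_n$ and using density, we obtain
\begin{equation}
M^{-1}(ef)\equiv e\,\phi+e'\phi'\in\cQ
\end{equation}
for all $f$. Therefore $e'\phi'\in\cQ$.

For equal masses, the operator $M$ in Eq.~\eqref{M} is permutation symmetric except for the terms $\ln b_k$. In the basis $e,e'$, its off-diagonal block is thus the nonzero constant $\sigma=(\sqrt2/3\pi)\ln(b_1/b_3)$. The second row of $M(e\phi+e'\phi')=ef$ gives
\begin{equation}
\phi'=-\sigma\,(M_{e'e'})^{-1}(M^{-1})_{ee}\,f .
\end{equation}
Both operators on the right are bounded, positive and injective, so their ranges are dense. The functions $\phi'$ are therefore dense. Hence $\cQ$ contains every triple, and $\cB\subset\cW$.

\begin{thebibliography}{99}
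\bibitem{Klauss} C. E. Klauss \emph{et al.}, Phys. Rev. Lett. \textbf{119}, 143401 (2017).
\bibitem{Colussi} V. E. Colussi, J. P. Corson, and J. P. D'Incao, Phys. Rev. Lett. \textbf{120}, 100401 (2018).
\bibitem{Levinsen} J. Levinsen, P. Massignan, and M. M. Parish, Phys. Rev. X \textbf{4}, 031020 (2014).
\bibitem{Pricoupenko} L. Pricoupenko and P. Pedri, Phys. Rev. A \textbf{82}, 033625 (2010).
\bibitem{Bellotti} F. F. Bellotti \emph{et al.}, J. Phys. B \textbf{46}, 055301 (2013).
\bibitem{Bougas} G. Bougas, S. I. Mistakidis, P. Giannakeas, and P. Schmelcher, \emph{Dynamical excitation processes and correlations of three-body two-dimensional mixtures}, arXiv:2205.02015.
\bibitem{Stoll} M. Stoll and T. K\"ohler, Phys. Rev. A \textbf{72}, 022714 (2005).
\bibitem{Interf} G. Bougas \emph{et al.}, arXiv:2306.01199; G. Bougas, S. I. Mistakidis, and P. Giannakeas, arXiv:2407.02621.
\bibitem{Kahan} A. Kahan, T. Fogarty, J. Li, and T. Busch, arXiv:1908.11603.
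\bibitem{Li} X. Li and T. Sowi\'nski, arXiv:2504.07023.
\bibitem{Chambrion} T. Chambrion, P. Mason, M. Sigalotti, and U. Boscain, Ann. Inst. H. Poincar\'e C \textbf{26}, 329 (2009).
\bibitem{Boscain} U. Boscain, M. Caponigro, and M. Sigalotti, J. Differential Equations \textbf{256}, 3524 (2014).
\bibitem{Keyl} M. Keyl, arXiv:1812.09211.
\bibitem{Balmaseda} A. Balmaseda, D. Lonigro, and J. M. P\'erez-Pardo, arXiv:2402.02955.
\bibitem{WernerCastin} F. Werner and Y. Castin, Phys. Rev. A \textbf{86}, 013626 (2012); \textbf{86}, 053633 (2012).
\bibitem{DFT} G. F. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{60}, 253 (1994).
\bibitem{Posilicano} A. Posilicano, J. Funct. Anal. \textbf{183}, 109 (2001).
\bibitem{GH} M. Griesemer and M. Hofacker, arXiv:2103.06834.
\bibitem{WC06} F. Werner and Y. Castin, Phys. Rev. Lett. \textbf{97}, 150401 (2006).
\bibitem{Bliss} R. S. Bliss and D. Burgarth, arXiv:1308.4629.
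\bibitem{Chernoff} P. R. Chernoff, J. Funct. Anal. \textbf{2}, 238 (1968).
\bibitem{Campbell} E. Campbell, Phys. Rev. Lett. \textbf{123}, 070503 (2019).
\bibitem{RankOne} \emph{Rank-one quantum control in infinite dimensions with application to closed waveguides}, arXiv:2612.48969.
\bibitem{Deffner} S. Deffner, C. Jarzynski, and A. del Campo, Phys. Rev. X \textbf{4}, 021013 (2014).
\bibitem{Olshanii} M. Olshanii, H. Perrin, and V. Lorent, Phys. Rev. Lett. \textbf{105}, 095302 (2010); J. Hofmann, Phys. Rev. Lett. \textbf{108}, 185303 (2012).
\bibitem{Pitaevskii} L. P. Pitaevskii and A. Rosch, Phys. Rev. A \textbf{55}, R853 (1997).
\bibitem{Busch} T. Busch, B.-G. Englert, K. Rza\.zewski, and M. Wilkens, Found. Phys. \textbf{28}, 549 (1998).
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975), Secs. 7.21 and 8.22.
\bibitem{Lapidus} M. L. Lapidus, J. Funct. Anal. \textbf{63}, 261 (1985); G. W. Johnson and M. L. Lapidus, \emph{The Feynman Integral and Feynman's Operational Calculus} (Oxford University Press, Oxford, 2000), Chap. 11.
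\bibitem{BP} K. Beauchard and E. Pozzoli, arXiv:2407.05698.
\end{thebibliography}

\end{document}
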